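# A short proof of the trimmed tree theorem

Claude

*Autonomous unpublished manuscript*

Fleischmann and Swart showed that a continuous superprocess can be coupled to a binary branching particle system which is at each time a Poisson sample of it, and whose lines of descent include all the immortal lines of the superprocess. We give a short proof of their theorem in its original generality. The coupling comes from an intertwining relation and a compactness argument. The statement about lines of descent is then shown to hold for *every* coupling with the Poisson property, so that no tree has to be constructed or identified.

**Contents**

1. Introduction and main results
2. Prerequisites
3. Proof of the main results

## 1. Introduction and main results.

1.1. *Introduction.* A Poisson sample of a superprocess often has the same law as a branching particle system observed at the same time. Fleischmann and Swart [12] turned this relation between fixed-time laws into a relation between genealogies. For suitable densities $h$, they coupled a historical superprocess $\hat{\mathcal X}$ to a historical binary branching particle system $\hat X$ so that

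$$P[\hat X_t\in\cdot\,|\,(\hat{\mathcal X}_s)_{0\le s\le t}]=P[\mathrm{Pois}((h\circ\pi_t)\hat{\mathcal X}_t)\in\cdot\,|\,\hat{\mathcal X}_t]\qquad\text{a.s. }\forall t\ge0, \tag{1.1}$$

where $\pi_t$ evaluates a path at time $t$. When $h$ is the infinitesimal survival probability, and under a finiteness assumption, their coupling also satisfies

$$\mathrm{supp}(\hat X_t)=\mathrm{supp}(\hat{\mathcal X}_r\circ\pi_{[0,t]}^{-1})\qquad r\text{-eventually }\forall t\ge0\text{ a.s.}, \tag{1.2}$$

where $\pi_{[0,t]}$ stops a path at time $t$. The quantifiers mean that, outside one null set, there is for every $t$ a finite time beyond which the relation holds for all real $r$. The particles are thus the ancestors whose progeny never dies out, and $\hat X$ is called the *trimmed tree* of $\hat{\mathcal X}$.

The purpose of this paper is to give a simpler proof of these results. The main observation is that (1.2) follows from (1.1), however the two processes have been coupled. A soft existence argument for (1.1) is therefore enough.

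Sections 1.2 and 1.3 define the processes, Section 1.4 states the results, and Section 1.5 compares the proof with earlier work. Section 2 proves four preliminary lemmas, from which the theorems are derived in Section 3.

1.2. *Superprocesses.* For a Polish space $E$, we write $\mathcal M(E)$ for the finite measures on $E$ with the weak topology, $\mathcal N(E)$ for the finite point measures, and $B_+(E)$ and $B_{[0,1]}(E)$ for the bounded nonnegative and the $[0,1]$-valued Borel functions. We put $\langle\mu,f\rangle:=\int f\,d\mu$, and $f^\nu:=\prod_if(x_i)$ for $\nu=\sum_i\delta_{x_i}$. The expectations of $(1-f)^\nu$, $f\in B_{[0,1]}(E)$, determine the law of a random point measure $\nu$. For a Poisson point measure $\mathrm{Pois}(\mu)$ with intensity $\mu$ they equal $e^{-\langle\mu,f\rangle}$.

From now on $E$ is compact and metrizable, $\xi$ is a Feller process in $E$ with generator $G$ and semigroup $(P_t)_{t\ge0}$, and $\alpha,\beta\in\mathcal C(E)$ with $\alpha\ge0$. For $f\in B_+(E)$, let $\mathcal U_tf:=u_t$ be the unique nonnegative solution, bounded on finite time intervals, of

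$$u_t=P_tf+\int_0^tP_s(\beta u_{t-s}-\alpha u_{t-s}^2)\,ds. \tag{1.3}$$

The *$(G,\alpha,\beta)$-superprocess* $\mathcal X$ is the continuous Markov process in $\mathcal M(E)$ with

$$E^\mu[e^{-\langle\mathcal X_t,f\rangle}]=e^{-\langle\mu,\mathcal U_tf\rangle}; \tag{1.4}$$

see [11]. By (1.4), $\mathcal U_t$ is monotone. For a constant $\lambda\in(0,\infty)$, Gronwall's inequality gives $\mathcal U_t\lambda\le\lambda e^{\|\beta\|t}$, where $\|\cdot\|$ is the supremum norm. Moreover, $\mathcal U_t\lambda$ is continuous: once the nonlinearity in (1.3) is truncated outside the range of the solution, the Picard iterates are continuous and converge uniformly.

Put $\mathcal U_t\infty:=\lim_{\lambda\uparrow\infty}\mathcal U_t\lambda$, so that $e^{-\mathcal U_t\infty(x)}=P^{\delta_x}[\mathcal X_t=0]$. Zero is a trap for $\mathcal X$, and hence

$$\mathcal U_t\infty(x)\downarrow p(x):=-\log P^{\delta_x}[\mathcal X_r=0\text{ for all large }r]\qquad\text{as }t\uparrow\infty. \tag{1.5}$$

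The function $p$ is the *infinitesimal survival probability*.

1.3. *Historical processes.* Let $D$ be the Skorohod space of cadlag paths $w:[0,\infty)\to E$. Put $\pi_t(w):=w_t$, $\pi_{[0,t]}(w):=w_{\cdot\wedge t}$ and $D_t:=\pi_{[0,t]}(D)$, and identify $D_0$ with $E$. Under $E^{s,w}$, the path $\xi$ agrees with $w\in D_s$ up to time $s$ and then continues as the Feller process. For $s\le t$ and bounded measurable $f$ on $D_t$, set

$$P_{s,t}f(w):=E^{s,w}[f(\pi_{[0,t]}(\xi))].$$

When a function $g$ on $E$ multiplies a function or measure on $D_t$, it is read as $g\circ\pi_t$.

The *historical $(G,\alpha,\beta)$-superprocess* [4, 11] is the time-inhomogeneous Markov process $\hat{\mathcal X}_t\in\mathcal M(D_t)$, with continuous paths in $\mathcal M(D)$, such that $E^{s,m}[e^{-\langle\hat{\mathcal X}_t,f\rangle}]=e^{-\langle m,\hat{\mathcal U}_{s,t}f\rangle}$ for $f\in B_+(D_t)$. Here $\hat{\mathcal U}_{s,t}f:=u_s$ is the unique bounded nonnegative solution of

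$$u_s=P_{s,t}f+\int_s^tP_{s,r}(\beta u_r-\alpha u_r^2)\,dr. \tag{1.6}$$

In the *historical $(G,b,d)$-particle system*, particles move independently with generator $G$, split in two at rate $b$ and die at rate $d$, where $b,d\ge0$ are continuous. Its state $\hat X_t\in\mathcal N(D_t)$ has a unit mass at the ancestral path of each particle alive at time $t$. It is a cadlag Markov process with $E^{s,\nu}[(1-f)^{\hat X_t}]=(1-\hat U_{s,t}f)^\nu$ for $f\in B_{[0,1]}(D_t)$, where $\hat U_{s,t}f:=v_s$ is the $[0,1]$-valued solution of

$$v_s=P_{s,t}f+\int_s^tP_{s,r}\big(bv_r(1-v_r)-d\,v_r\big)\,dr. \tag{1.7}$$

Every particle has an ancestor at each earlier time, and without deaths it has a descendant at each later time. Thus, for each $t$, almost surely

$$\pi_{[0,s]}(\mathrm{supp}(\hat X_t))\subset\mathrm{supp}(\hat X_s)\quad\forall s\le t,\qquad\text{with equality if }d=0. \tag{1.8}$$

By right-continuity it suffices to know (1.8) for rational $s$, so it holds for every cadlag version of $\hat X$.

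1.4. *Main results.* For a function $h>0$ in the domain $\mathcal D(G)$ of $G$, the *compensated $h$-transform* of $G$ is

$$G^hf:=\frac1h\big(G(hf)-(Gh)f\big),\qquad\mathcal D(G^h):=\{f\in\mathcal C(E):hf\in\mathcal D(G)\}. \tag{1.9}$$

It generates a Feller process by Lemma 4 below.

**Theorem 1** (Embedded particle system). *Let $h\in\mathcal D(G)$, $h>0$, and suppose that*

$$Gh+\beta h-\alpha h^2=-\gamma h \tag{1.10}$$

*with $\gamma\ge0$ continuous. Let $\mu\in\mathcal M(E)$. Then there is a coupling satisfying (1.1) between the historical $(G,\alpha,\beta)$-superprocess $\hat{\mathcal X}$ with initial state $\mu$ and the historical $(G^h,h\alpha,\gamma)$-particle system $\hat X$ with initial state $\mathrm{Pois}(h\mu)$.*

The other two results require that, for some $T>0$,

$$C:=\sup_{x\in E}\mathcal U_T\infty(x)<\infty. \tag{1.11}$$

**Theorem 2** (Eventual descent under every coupling). *In the setting of Theorem 1, assume (1.11). Then $p\le h$, and every coupling that satisfies (1.1) also satisfies*

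$$\mathrm{supp}(\hat X_t)\supset\mathrm{supp}(\hat{\mathcal X}_r\circ\pi_{[0,t]}^{-1})\qquad r\text{-eventually }\forall t\ge0\text{ a.s.} \tag{1.12}$$

*If $\gamma=0$, then $p=h$ and every such coupling satisfies (1.2).*

**Theorem 3** (Trimmed tree). *Assume (1.11) and $\inf_{x\in E}p(x)>0$. Then $p\in\mathcal D(G)$ and $Gp+\beta p-\alpha p^2=0$. Consequently, the historical $(G,\alpha,\beta)$-superprocess with initial state $\mu$ and the historical $(G^p,p\alpha,0)$-particle system with initial state $\mathrm{Pois}(p\mu)$ have a coupling that satisfies (1.1) with $h=p$, and every such coupling satisfies (1.2).*

These statements contain Theorems 6, 8 and 9 of [12], as well as their combined form, Theorem 41. They are slightly stronger, since [12] obtains (1.2) and (1.12) only for a specially chosen coupling.

1.5. *Methods, discussion and outline of the proofs.* The proof in [12] builds a random set of paths inside the superprocess and then identifies its law. This requires different individuals to follow different paths, so the state space is enlarged by an auxiliary motion. Deaths are handled by a second enlargement, and general $h$ by passing to a weighted superprocess. The argument relies on second moments, atomlessness, a criterion for a random support to be Poisson, and a projective limit of trees.

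A second approach is the skeleton decomposition, which goes back to Evans and O'Connell [8] and Engländer and Pinsky [7] and was given pathwise form in [1, 15, 6, 3]. It rebuilds the superprocess by immigration along the particle system. This uses excursion measures, whose existence for general motions is a separate issue [3]. Joint dynamics have also been obtained from stochastic equations [9], from particles with levels and a Markov mapping theorem [14], and, without spatial motion, from an intertwining with a two-type branching process [13]. These constructions give more information than Theorem 1. To deduce (1.2) from them, one must still pass to path space and control supports at all times simultaneously.

Our proof uses neither an enlarged state space nor joint dynamics. It has three steps.

1. The equations (1.6) and (1.7) show that the Poisson kernel intertwines the two processes. This gives a coupling at finitely many times, and compactness gives one at all times.
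2. If the progeny of a set $A$ of paths survives, its mass tends to infinity. A late Poisson sample then finds it, so $A$ contained a particle from the start. Applying this to countably many sets $A$ gives Theorem 2.
3. The function $p$ is both a supremum and an infimum of continuous functions, which gives Theorem 3.

The price is that we say nothing about the transition mechanism of the pair $(\hat{\mathcal X},\hat X)$. The same is true of [12].

No result of [12] is assumed, but several ingredients are borrowed. Lemma 4 is Lemma 3 of [12]. Lemma 8 combines the Poissonization and weighting identities of [12], Lemmas 1 and 5, the latter going back to [7]. The martingale argument in Lemma 7 is that of [12], Lemma 31. The countable base and the counting of cells in Lemma 9 come from the proofs of Lemmas 38 and 35 there. The discrete-time coupling in Lemma 5 is due to Diaconis and Fill [5]. Continuous-time versions of it, with more structure than we need, are studied in [10, 2, 16], and the compactness of sets of couplings is a standard tool in optimal transport.

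The work closest in viewpoint is that of Foucart and Hénard [13]. They record the nonspatial form of our intertwining relation and remark that it does not by itself provide a direct coupling. What we add is that it does suffice for (1.1), that (1.1) forces (1.12) and, if $\gamma=0$, (1.2), and the short proof that $p$ is continuous.

## 2. Prerequisites.

2.1. *Compensated $h$-transforms.* Let $h\in\mathcal D(G)$, $h>0$, and put $k:=Gh/h\in\mathcal C(E)$. Define

$$P^k_{s,t}f(w):=E^{s,w}\Big[e^{-\int_s^tk(\xi_r)dr}f(\pi_{[0,t]}(\xi))\Big]. \tag{2.1}$$

**Lemma 4** (The transformed motion). *The operator $G^h$ generates a Feller process. Its path operators $P^h_{s,t}$, defined as in Section 1.3, satisfy*

$$hP^h_{s,t}f=P^k_{s,t}(hf). \tag{2.2}$$

*Proof.* By the Feynman–Kac formula ([18], Section III.19), the operators $P^k_tf(x):=E^x[e^{-\int_0^tk(\xi_r)dr}f(\xi_t)]$ form a strongly continuous positive semigroup on $\mathcal C(E)$, with generator $G-k$ on $\mathcal D(G)$. Since $(G-k)h=0$, we have $P^k_th=h$. Hence $f\mapsto h^{-1}P_t^k(hf)$ is a Feller semigroup, and its generator is (1.9).

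In the finite-dimensional distributions of this semigroup, the factors $h$ at intermediate times cancel. The new process started in $x$ therefore has, on $[0,t]$, density $h(x)^{-1}h(\xi_t)e^{-\int_0^tk(\xi_r)dr}$ with respect to the law of $\xi$. This gives (2.2). $\square$

2.2. *Coupling of intertwined Markov processes.* In the next lemma, the state space of each process at time $t$ may be a Borel subset, depending on $t$, of a fixed Polish space.

**Lemma 5** (Intertwining gives a coupling). *Let $Y$ and $Z$ be cadlag Markov processes in Polish spaces, with transition kernels $Q_{s,t}$ and $R_{s,t}$. Let $\Lambda_t$ be a probability kernel from the state space of $Y_t$ to that of $Z_t$. Suppose that*

$$\mathcal L(Z_0)=\mathcal L(Y_0)\Lambda_0\qquad\text{and}\qquad Q_{s,t}\Lambda_t=\Lambda_sR_{s,t},\quad0\le s\le t. \tag{2.3}$$

*Then $Y$ and $Z$ can be coupled so that $P[Z_t\in\cdot\,|\,(Y_s)_{s\le t}]=\Lambda_t(Y_t,\cdot)$ a.s. for each $t\ge0$.*

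*Proof.* Let $\Pi$ be the set of probability measures on the product of the two Skorohod spaces with marginals $\mathcal L(Y)$ and $\mathcal L(Z)$. It is tight and weakly closed, hence compact. For a finite set $J\subset[0,\infty)$ containing $0$, let $\Pi_J$ consist of those elements of $\Pi$ under which

$$E[\phi(Y)\chi(Z_t)]=E[\phi(Y)\,\Lambda_t\chi(Y_t)] \tag{2.4}$$

for all $t\in J$, all bounded measurable $\chi$, and all bounded measurable functions $\phi$ of $(Y_s)_{s\in J,\,s\le t}$. Clearly $\Pi_{J\cup J'}\subset\Pi_J\cap\Pi_{J'}$. We show that each $\Pi_J$ is closed and nonempty. By compactness some coupling then lies in all $\Pi_J$, and by the monotone class theorem it has the required property.

*$\Pi_J$ is closed.* The right-hand side of (2.4) is constant on $\Pi$. Approximate $\phi(Y)$ in $L^1(\mathcal L(Y))$ and $\chi(Z_t)$ in $L^1(\mathcal L(Z))$ by continuous functions of the paths with the same bounds. Since the marginals are fixed, the error on the left-hand side tends to zero uniformly on $\Pi$. The left-hand side is therefore continuous on $\Pi$.

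*$\Pi_J$ is nonempty.* Let $J=\{0=t_0<\dots<t_n\}$, and write $m_i:=\mathcal L(Y_{t_i})$, $Q_i:=Q_{t_i,t_{i+1}}$ and $R_i:=R_{t_i,t_{i+1}}$. By (2.3) and disintegration, there are probability kernels $K_i$ with

$$m_i(dy)\,Q_i(y,dy')\,\Lambda_{t_{i+1}}(y',dz')=m_i(dy)\,(\Lambda_{t_i}R_i)(y,dz')\,K_i(y,z';dy'). \tag{2.5}$$

Draw $y_0$ from $m_0$ and $z_0$ from $\Lambda_0(y_0,\cdot)$. Given everything drawn up to step $i$, draw $z_{i+1}$ from $R_i(z_i,\cdot)$ and then $y_{i+1}$ from $K_i(y_i,z_{i+1};\cdot)$. By construction $(z_i)_{i\le n}$ has the law of $(Z_t)_{t\in J}$.

We claim that $(y_0,\dots,y_i)$ has the law of $(Y_{t_0},\dots,Y_{t_i})$ and that, given this vector, $z_i$ has law $\Lambda_{t_i}(y_i,\cdot)$. This holds for $i=0$. If it holds for $i$, then given $(y_0,\dots,y_i)$ the variable $z_{i+1}$ has law $(\Lambda_{t_i}R_i)(y_i,\cdot)$. By (2.5), the pair $(y_{i+1},z_{i+1})$ then has conditional law $Q_i(y_i,dy')\Lambda_{t_{i+1}}(y',dz')$, which proves the claim for $i+1$.

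Finally, extend $(y_i)$ and $(z_i)$ to full paths, using the regular conditional laws of $Y$ and of $Z$ given their values on $J$. The joint law of these paths belongs to $\Pi_J$. $\square$

2.3. *The progeny of a set of paths.* Let $\hat{\mathcal X}$ be the historical $(G,\alpha,\beta)$-superprocess with initial state $\mu$, and let $(\mathcal F_t)_{t\ge0}$ be its filtration. Call a Borel set $A\subset D$ *determined at time $s$* if $A=\pi_{[0,s]}^{-1}(A)$. Such a set is also determined at all later times. For $t\ge s$, we think of $\hat{\mathcal X}_t(A)$ as the mass that descends from $A$.

**Lemma 6** (Mass of the progeny). *Let $A$ be determined at time $s$, and let $t\ge s$. Then, for $\lambda\in(0,\infty]$,*

$$E[e^{-\lambda\hat{\mathcal X}_t(A)}\,|\,\mathcal F_s]=\exp\Big(-\int_A\mathcal U_{t-s}\lambda(w_s)\,\hat{\mathcal X}_s(dw)\Big), \tag{2.6}$$

*where for $\lambda=\infty$ the left-hand side means $P[\hat{\mathcal X}_t(A)=0\,|\,\mathcal F_s]$. Moreover,*

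$$E[\hat{\mathcal X}_t(A)\,|\,\mathcal F_s]\le e^{\|\beta\|(t-s)}\hat{\mathcal X}_s(A). \tag{2.7}$$

*Proof.* Continuing a path after time $s$ does not change whether it lies in $A$. So, for finite $\lambda$, (1.3) shows that $u_r(w):=1_A(w)\,\mathcal U_{t-r}\lambda(w_r)$ solves (1.6) on $[s,t]$ with $f=\lambda1_A$. This gives (2.6), and the case $\lambda=\infty$ follows by monotone convergence. For (2.7), subtract both sides of (2.6) from $1$, use $\mathcal U_{t-s}\lambda\le\lambda e^{\|\beta\|(t-s)}$, divide by $\lambda$ and let $\lambda\downarrow0$. $\square$

In what follows, $n$ always runs through the integers.

**Lemma 7** (A progeny dies out or grows without bound). *Assume (1.11), and let $A$ be determined at some time $s$. Then almost surely either $\hat{\mathcal X}_n(A)=0$ for all large $n$, or $\hat{\mathcal X}_n(A)\to\infty$.*

*Proof.* Let $\mathcal E$ be the first of the two events. We use (2.6) with $\lambda=\infty$ twice. First, for each $t\ge s$ it shows that $\{\hat{\mathcal X}_t(A)=0\}\subset\mathcal E$ up to a null set. Second, for $n\ge s$,

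$$P[\mathcal E\,|\,\mathcal F_n]\ge P[\hat{\mathcal X}_{n+T}(A)=0\,|\,\mathcal F_n]\ge e^{-C\hat{\mathcal X}_n(A)}.$$

By Lévy's zero–one law, the left-hand side tends to zero a.s. on the complement of $\mathcal E$. $\square$

For $\mu=\delta_x$ and $A=D$, the first alternative has probability $\lim_ne^{-\mathcal U_n\infty(x)}=e^{-p(x)}$, by (2.6) and (1.5).

## 3. Proof of the main results.

3.1. *The embedded particle system.* Let $h$ and $\gamma$ be as in Theorem 1, and let $\hat U_{s,t}$ refer to the historical $(G^h,h\alpha,\gamma)$-particle system.

**Lemma 8** (Poissonization identity). *For $s\le t$ and $f\in B_{[0,1]}(D_t)$,*

$$\hat{\mathcal U}_{s,t}(hf)=h\,\hat U_{s,t}f. \tag{3.1}$$

*Proof.* Put $v_s:=\hat U_{s,t}f$ and $u_s:=hv_s$. By (1.10) we have $h\alpha-\gamma=\beta+k$, so that

$$g_r:=h\big(h\alpha v_r(1-v_r)-\gamma v_r\big)=(\beta+k)u_r-\alpha u_r^2.$$

The function $v$ solves (1.7) with $P^h$, $h\alpha$ and $\gamma$ in place of $P$, $b$ and $d$. Multiplying that equation by $h$ and using (2.2), we get

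$$u_s=P^k_{s,t}(hf)+\int_s^tP^k_{s,r}g_r\,dr. \tag{3.2}$$

The identity $e^{-\int_s^rk(\xi_a)da}=1-\int_s^rk(\xi_q)e^{-\int_q^rk(\xi_a)da}\,dq$ and the Markov property give

$$P^k_{s,r}=P_{s,r}-\int_s^rP_{s,q}\,k\,P^k_{q,r}\,dq.$$

Insert this in both terms of (3.2), interchange the integrals, and use (3.2) at time $q$. The result is

$$u_s=P_{s,t}(hf)+\int_s^tP_{s,r}g_r\,dr-\int_s^tP_{s,q}(ku_q)\,dq.$$

This is (1.6) with terminal value $hf$. Since $u$ is bounded and nonnegative, uniqueness gives (3.1). $\square$

*Proof of Theorem 1.* For $m\in\mathcal M(D_t)$, let $\Lambda_t(m,\cdot)$ be the law of $\mathrm{Pois}(hm)$. Let $Q_{s,t}$ and $R_{s,t}$ be the transition kernels of $\hat{\mathcal X}$ and $\hat X$. For $\Phi(\nu):=(1-f)^\nu$ with $f\in B_{[0,1]}(D_t)$, and for $m\in\mathcal M(D_s)$, Lemma 8 gives

$$Q_{s,t}\Lambda_t\Phi(m)=e^{-\langle m,\,\hat{\mathcal U}_{s,t}(hf)\rangle}=e^{-\langle m,\,h\hat U_{s,t}f\rangle}=\Lambda_sR_{s,t}\Phi(m).$$

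These functions $\Phi$ determine laws on $\mathcal N(D_t)$, so $Q_{s,t}\Lambda_t=\Lambda_sR_{s,t}$. The initial laws are related as in (2.3) by assumption. Lemma 5 now gives (1.1). $\square$

3.2. *Surviving lines of descent.* We assume (1.11) throughout this section. We first show that the set of ancestors of the population at time $r$ stops changing when $r$ is large. It is convenient to observe ancestors on a half-open time interval, because restriction to such an interval is continuous for a suitable metric.

Fix $t>0$ and a metric $\varrho$ for $E$. Let $\psi(w)$ be the restriction of $w\in D$ to $[0,t)$, and equip $W:=\psi(D)$ with

$$\varrho_t(v,v'):=\int_0^t\varrho(v_s,v'_s)\,ds.$$

This is a metric because paths are right-continuous. Skorohod convergence implies pointwise convergence at all but countably many times. Hence $\psi$ is continuous, and $W$ is separable.

Let $B_1,B_2,\dots$ be open balls that form a base of $W$. The sets $A_i:=\psi^{-1}(B_i)$ are determined at time $t$. For $r\ge t$, put $S_r:=\mathrm{supp}(\hat{\mathcal X}_r\circ\psi^{-1})\subset W$, so that

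$$S_r\cap B_i\ne\emptyset\iff\hat{\mathcal X}_r(A_i)>0. \tag{3.3}$$

**Lemma 9** (The ancestors stabilize). *Almost surely there are a finite set $S\subset W$ and a finite time $\tau\ge t$ such that $S_r=S$ for all real $r\ge\tau$.*

*Proof.* It suffices to show that, almost surely, $S_r$ is nonincreasing in $r\ge t$ and $S_{t+T}$ is finite.

Let $B_i$ have center $v$ and radius $\varepsilon$. The function $\phi_i(w):=(\varepsilon-\varrho_t(v,\psi(w)))^+$ is bounded and continuous, and $\{\phi_i>0\}=A_i$. Its level sets are determined at time $t$. Integrating (2.7) over these level sets shows that

$$e^{-\|\beta\|r}\langle\hat{\mathcal X}_r,\phi_i\rangle,\qquad r\ge t,$$

is a nonnegative supermartingale, and its paths are continuous. Such a process a.s. stays at zero once it has reached zero ([17], Proposition II.3.4). By (3.3), almost surely every ball $B_i$ that misses some $S_r$ also misses $S_{r'}$ for all $r'\ge r$. Since supports are closed, $S_r$ is nonincreasing.

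Next, let $N_j$ be the number of cells, in the partition of $D$ generated by $A_1,\dots,A_j$, that have positive mass under $\hat{\mathcal X}_{t+T}$. Summing over the cells $A$ and using (2.6) and (2.7), we find

$$E[N_j]\le\sum_AE\big[1-e^{-C\hat{\mathcal X}_t(A)}\big]\le C\,E[\hat{\mathcal X}_t(D)]\le Ce^{\|\beta\|t}\mu(E).$$

Since $N_j$ is nondecreasing in $j$, it follows that $\sup_jN_j<\infty$ a.s. Any $l$ distinct points of $S_{t+T}$ lie in $l$ disjoint balls $B_i$, and the corresponding sets $A_i$ are disjoint and have positive mass. Hence $l\le\sup_jN_j$. $\square$

The next lemma is the only place where property (1.1) is used.

**Lemma 10** (A surviving set contains a particle). *Consider any coupling of the processes in Theorem 1 that satisfies (1.1). Let $A$ be determined at a time $t\ge0$. Then, almost surely,*

$$\hat{\mathcal X}_n(A)>0\text{ for all large }n\quad\Longrightarrow\quad\hat X_t(A)>0. \tag{3.4}$$

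*If $\gamma=0$, the converse implication also holds almost surely.*

*Proof.* Let $n\ge t$. By (1.8), $\hat X_t(A)=0$ implies $\hat X_n(A)=0$. So (1.1) gives, for every $L>0$,

$$P[\hat X_t(A)=0,\ \hat{\mathcal X}_n(A)\ge L]\le P[\hat X_n(A)=0,\ \hat{\mathcal X}_n(A)\ge L]\le e^{-L\min h}.$$

Let $n\to\infty$, using Fatou's lemma, and then $L\to\infty$. We obtain

$$P[\hat X_t(A)=0,\ \hat{\mathcal X}_n(A)\to\infty]=0,$$

which is (3.4) by Lemma 7.

If $\gamma=0$ and $\hat X_t(A)>0$, then (1.8) gives $\hat X_n(A)>0$ for all $n\ge t$. By (1.1), this forces $\hat{\mathcal X}_n(A)>0$ a.s. $\square$

*Proof of Theorem 2.* Fix $t>0$, and let $S$ and $\tau$ be as in Lemma 9. By (3.3), $S$ meets $B_i$ if and only if $\hat{\mathcal X}_n(A_i)>0$ for all large $n$. Also, $\psi(\mathrm{supp}(\hat X_t))$ meets $B_i$ if and only if $\hat X_t(A_i)>0$. Both sets are finite and the $B_i$ form a base. Applying Lemma 10 to each $A_i$, we conclude that almost surely

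$$S\subset\psi(\mathrm{supp}(\hat X_t)),\qquad\text{with equality if }\gamma=0.$$

For $r\ge\tau$, the measure $\hat{\mathcal X}_r$ is concentrated on the finitely many fibers $\psi^{-1}(\{v\})$, $v\in S$, and gives each of them positive mass. For $s<t$, the map $\pi_{[0,s]}$ is constant on each fiber of $\psi$, so we may view it as a map on $W$. Together with (1.8), this shows that almost surely, for all $s<t$ and all $r\ge\tau$,

$$\mathrm{supp}(\hat{\mathcal X}_r\circ\pi_{[0,s]}^{-1})=\pi_{[0,s]}(S)\subset\pi_{[0,s]}(\mathrm{supp}(\hat X_t))\subset\mathrm{supp}(\hat X_s).$$

Both inclusions are equalities if $\gamma=0$. Taking $t=1,2,\dots$ proves (1.12), and also (1.2) when $\gamma=0$.

To compare $p$ and $h$, take the coupling of Theorem 1 with $\mu=\delta_x$, and apply Lemma 10 with $t=0$ and $A=D$. The two events in (3.4) have probabilities $1-e^{-p(x)}$ and $1-e^{-h(x)}$. Hence $p(x)\le h(x)$, with equality if $\gamma=0$. $\square$

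3.3. *The infinitesimal survival probability.*

*Proof of Theorem 3.* By the Markov property,

$$e^{-\mathcal U_{t+n}\infty(x)}=E^{\delta_x}[e^{-\langle\mathcal X_t,\,\mathcal U_n\infty\rangle}].$$

For $n\ge T$, the functions $\mathcal U_n\infty$ are bounded by $C$ and decrease to $p$. Dominated convergence therefore gives $\mathcal U_tp=p$ for all $t\ge0$.

Take $\mu=\delta_x$ and $A=D$ in Lemmas 6 and 7. For every $\lambda\in(0,\infty)$, they show that

$$e^{-\mathcal U_n\lambda(x)}=E[e^{-\lambda\hat{\mathcal X}_n(D)}]\longrightarrow e^{-p(x)}\qquad\text{as }n\to\infty. \tag{3.5}$$

Put $c:=\inf_xp(x)>0$. Since $c\le p\le C$ and $\mathcal U_n$ is monotone, we have $\mathcal U_nc\le p\le\mathcal U_nC$ for all $n\ge0$. With (3.5), this gives

$$p=\sup_n\,\mathcal U_nc=\inf_n\,\mathcal U_nC.$$

The functions $\mathcal U_nc$ and $\mathcal U_nC$ are continuous. So $p$ is both lower and upper semicontinuous, that is, continuous.

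By (1.3), the relation $\mathcal U_tp=p$ can be written as

$$\frac{P_tp-p}t=-\frac1t\int_0^tP_s(\beta p-\alpha p^2)\,ds.$$

As $t\downarrow0$, the right-hand side converges uniformly to $\alpha p^2-\beta p$, by strong continuity. Thus $p\in\mathcal D(G)$, and (1.10) holds with $h=p$ and $\gamma=0$. The remaining assertions follow from Theorems 1 and 2. $\square$
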